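\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\bsxi}{\boldsymbol{\xi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\proof}{\noindent {\it Proof:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf\Large A short proof of the Goldstein--Wiroonsri bound for positively associated random variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $L^1$ normal approximation bound of Goldstein and Wiroonsri for sums of positively associated random variables. The argument consists of one appeal to the definition of association and one Taylor expansion, and does not need the summands to be bounded. If $\xi_1,\ldots,\xi_m$ are positively associated with mean zero and finite third moments, and their sum $W$ has variance 1, it gives
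\[
d_1\big({\cal L}(W),{\cal L}(Z)\big) \le \frac{14}{3}\sum_{i=1}^m \E|\xi_i|^3+\sqrt{\frac{8}{\pi}}\sum_{i\ne j}\E[\xi_i\xi_j],
\]
with $Z$ standard normal. When $|\xi_i|\le B$ the first term is at most $5B$, which is the original result. The same argument proves the multidimensional theorem of these authors, with smaller constants.
\end{abstract}

\section{Introduction}

We give a simpler proof of the bound of Goldstein and Wiroonsri \cite{GW18} on the distance to the normal of a sum of positively associated random variables. Distance is measured in the $L^1$, or Wasserstein, metric, which for integrable $X$ and $Y$ has the two standard expressions
\begin{equation}\label{d1}
d_1\big({\cal L}(X),{\cal L}(Y)\big)=\int_{-\infty}^\infty|P(X\le t)-P(Y\le t)|\,dt=\sup_{h\in\mathbb{L}}\big(\E h(X)-\E h(Y)\big).
\end{equation}
Here $\mathbb{L}$ is the class of 1-Lipschitz functions on $\mathbb{R}$. Since $\mathbb{L}=-\mathbb{L}$, the supremum needs no absolute value.

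Following \cite{EPW67}, call $\bsxi=(\xi_1,\ldots,\xi_m)$ \textit{positively associated} if
\begin{equation}\label{assoc}
\Cov\big(\psi(\bsxi),\phi(\bsxi)\big)\ge 0
\end{equation}
whenever $\psi$ and $\phi$ are nondecreasing in each coordinate and both variables are square integrable. In particular $\sigma_{ij}=\Cov(\xi_i,\xi_j)$ is nonnegative when second moments are finite.

Newman \cite{New80} proved the central limit theorem for stationary associated fields with summable covariances. Rates in the Kolmogorov metric followed in \cite{Bir88} and \cite{Bul95}, and the method of Stein \cite{Ste72} was applied to quasi-associated fields in \cite{BS01}. The main result of \cite{GW18}, Theorem 1.3 there, is the following explicit bound. Throughout, $Z$ is a standard normal variable.

\begin{theorem}[\cite{GW18}]\label{thm:GW}
Suppose that $\xi_1,\ldots,\xi_m$ are positively associated, with $\E\xi_i=0$ and $|\xi_i|\le B$ for all $i$, and that $W=\sum_{i=1}^m\xi_i$ satisfies $\Var(W)=1$. Then
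\[
d_1\big({\cal L}(W),{\cal L}(Z)\big)\le 5B+\sqrt{\frac{8}{\pi}}\sum_{i\ne j}\sigma_{ij}.
\]
\end{theorem}

The proof in \cite{GW18} splits the Stein discrepancy $\E[f'(W)-Wf(W)]$ into four terms and estimates each. Two of them require a covariance inequality of Newman, which in turn rests on Hoeffding's covariance formula. One of these two is $\sum_i\Cov(\xi_i^2,f'(W))$, whose treatment uses a truncated square and the bound $B$. Wiroonsri \cite{Wir18} adapted the same decomposition to negative association. Daly \cite{Dal25} obtained bounds for unbounded summands by passing through a compound Poisson approximation.

Our argument needs neither Newman's inequality nor truncation, and the term involving $\xi_i^2$ never arises. It proves the following stronger form of Theorem \ref{thm:GW}.

\begin{theorem}\label{thm:one}
Suppose that $\xi_1,\ldots,\xi_m$ are positively associated, with mean zero and finite third absolute moments, and that $W=\sum_{i=1}^m\xi_i$ satisfies $\Var(W)=1$. Then
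\begin{equation}\label{bound:one}
d_1\big({\cal L}(W),{\cal L}(Z)\big)\le \frac{14}{3}\sum_{i=1}^m\E|\xi_i|^3+\sqrt{\frac{8}{\pi}}\sum_{i\ne j}\sigma_{ij}.
\end{equation}
\end{theorem}

For the multidimensional case, let ${\cal H}$ consist of the functions $h:\mathbb{R}^p\to\mathbb{R}$ whose partial derivatives of orders $0$ through $3$ exist and are bounded by 1 in absolute value. Define $d_{\cal H}$ by the supremum in \eqref{d1} with ${\cal H}$ in place of $\mathbb{L}$; this is the metric $d_{{\cal H}_{3,\infty,p}}$ of \cite{GW18}. Write $|A|_\infty$ for the largest absolute entry of a matrix $A$, and ${\bf Z}$ for a standard normal vector in $\mathbb{R}^p$.

\begin{theorem}\label{thm:multi}
Suppose that $\xi_{i,j}$, $1\le i\le m$, $1\le j\le p$, are positively associated, with mean zero and finite third absolute moments. Let ${\bf S}$ have coordinates $S_j=\sum_{i=1}^m\xi_{i,j}$ and positive definite covariance matrix $\Sigma$, and set $b=p|\Sigma^{-1/2}|_\infty$. Then
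\begin{equation}\label{bound:multi}
d_{\cal H}\big({\cal L}(\Sigma^{-1/2}{\bf S}),{\cal L}({\bf Z})\big)\le \frac{7b^3}{9}\sum_{i,j}\E|\xi_{i,j}|^3+b^2\sum_{(i,j)\ne(k,l)}\Cov(\xi_{i,j},\xi_{k,l}).
\end{equation}
\end{theorem}

The proofs rest on two observations. First, adding a linear function to $f$ does not change the Stein discrepancy, so $f$ may be taken nondecreasing, and then only the sign in \eqref{assoc} is needed. Second, with $\xi_i'$ an independent copy of $\xi_i$, association gives
\begin{equation}\label{idea}
\E\int_{2\xi_i'}^{2\xi_i}f(W-\xi_i+t)\,dt\ge 0
\end{equation}
for nondecreasing $f$. Because the endpoints are doubled, $\xi_i^2$ cancels when the integrand is expanded about $W$. What remains is the $i$th term of the Stein discrepancy and a cubic error.

Some of these ingredients are classical. Integrating covariances of indicators is the idea behind Hoeffding's formula; see \cite{Leh66}. Inequality \eqref{idea} is an instance of the convex ordering of sums under positive dependence \cite{Tch80,DG96}. Making a Lipschitz function monotone by adding a linear one is a familiar way to prove covariance inequalities such as those of \cite{New80}. Stochastic orderings were combined with Stein's method, for discrete limits, in \cite{DLU12}. The contribution here is the doubling in \eqref{idea} and its use with a monotone $f$, which we have not seen elsewhere. Apart from \eqref{d1}, the only results we quote are the textbook bounds on solutions of the Stein equations, which do not involve dependence.

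Section \ref{app} deduces the two general theorems of \cite{GW18} from the results above. Theorems \ref{thm:one} and \ref{thm:multi} are proved in Section \ref{pf}.

\section{Applications}\label{app}

We specialize to bounded summands, beginning in one dimension.

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:GW}:} As all covariances are nonnegative,
\[
\sum_i\E|\xi_i|^3\le B\sum_i\sigma_{ii}\le B\,\Var(W)=B.
\]
Now apply \eqref{bound:one} and $14/3<5$. \bbox

\begin{corollary}\label{cor}
If the variables in Theorem \ref{thm:multi} satisfy $|\xi_{i,j}|\le B$, then
\[
d_{\cal H}\big({\cal L}(\Sigma^{-1/2}{\bf S}),{\cal L}({\bf Z})\big)\le \frac{7b^3B}{9}\sum_{j}\Sigma_{j,j}+b^2\sum_j\sum_{i\ne k}\Cov(\xi_{i,j},\xi_{k,j})+b^2\sum_{j\ne l}\Sigma_{j,l}.
\]
\end{corollary}

\proof As above, $\sum_i\E|\xi_{i,j}|^3\le B\Sigma_{j,j}$. Split the last sum in \eqref{bound:multi} according to whether $j=l$. \bbox

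\bigskip

Theorem 1.4 of \cite{GW18} bounds the same distance by the same three nonnegative sums, with the larger coefficients
\[
\Big(\frac16+2\sqrt2\Big)b^3B,\qquad \Big(\frac{3}{\sqrt2}+\frac12\Big)b^2\qquad\mbox{and}\qquad 2\sqrt2\,b^3B+\Big(\frac{3}{\sqrt2}+\frac12\Big)b^2,
\]
so it follows from Corollary \ref{cor}. The results of \cite{GW18} on the Ising and voter models, bond percolation and the contact process combine these two theorems with covariance estimates for each model, which we do not revisit.

\section{Proofs of main theorems}\label{pf}

Both theorems follow from a one-sided, approximate form of Gaussian integration by parts.

\begin{lemma}\label{lem}
Let $\bsxi\in\mathbb{R}^m$ be positively associated, with mean zero and finite third absolute moments. Let $G:\mathbb{R}^m\to\mathbb{R}$ be continuously differentiable, with bounded nonnegative partial derivatives. If $\partial_iG$ is $L$-Lipschitz in the $i$th coordinate, then
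\begin{equation}\label{key}
\sigma_{ii}\,\E\,\partial_iG(\bsxi)-\E[\xi_iG(\bsxi)]\le\frac{7L}{3}\,\E|\xi_i|^3.
\end{equation}
\end{lemma}

\proof Write $X=\xi_i$, let $X'$ be a copy of $X$ independent of $\bsxi$, and let $G_t$ be $G(\bsxi)$ with its $i$th argument replaced by $t$. For fixed $t$, both ${\bf 1}(2X>t)$ and $G_t$ are nondecreasing functions of $\bsxi$, so \eqref{assoc} gives
\begin{equation}\label{sign}
0\le\int_{-\infty}^\infty\Cov\big({\bf 1}(2X>t),G_t\big)\,dt=\E\int_{2X'}^{2X}G_t\,dt.
\end{equation}
Here we wrote the covariance as $\E[\{{\bf 1}(2X>t)-{\bf 1}(2X'>t)\}G_t]$ and used Fubini's theorem, which applies because $G$ grows at most linearly. The last integral is oriented.

By Taylor's theorem, $G_t$ is within $L(t-X)^2/2$ of $G(\bsxi)+(t-X)\partial_iG(\bsxi)$. Integrating,
\[
\int_{2X'}^{2X}G_t\,dt=2(X-X')G(\bsxi)+2X'(X-X')\partial_iG(\bsxi)+R,
\]
where $|R|\le \frac{L}{6}\big(|X|^3+|2X'-X|^3\big)$. Since $X'$ has mean zero and is independent of $\bsxi$, taking expectations turns \eqref{sign} into
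\[
0\le 2\,\E[XG(\bsxi)]-2\sigma_{ii}\,\E\,\partial_iG(\bsxi)+\E R.
\]
Minkowski's inequality gives $\E|2X'-X|^3\le 27\,\E|X|^3$. Hence $\E|R|\le\frac{14L}{3}\E|X|^3$, and \eqref{key} follows. \bbox

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:one}:} Fix $h\in\mathbb{L}$ and put $c=\sqrt{2/\pi}$. By Lemma 2.4 of \cite{CGS11}, the Stein equation
\[
f'(w)-wf(w)=h(w)-\E h(Z)
\]
has a solution for which $|f'|\le c$ and $f'$ is 2-Lipschitz. Set $g(w)=f(w)+cw$, so that $0\le g'\le 2c$. Using $\E W^2=\sum_{i,j}\sigma_{ij}=1$ in both steps,
\begin{align}
\E h(W)-\E h(Z)&=\E[g'(W)-Wg(W)]\nonumber\\
&=\sum_i\Big(\sigma_{ii}\,\E g'(W)-\E[\xi_ig(W)]\Big)+\E g'(W)\sum_{i\ne j}\sigma_{ij}.\label{split}
\end{align}
Lemma \ref{lem}, with $G(\bsxi)=g(W)$ and $L=2$, bounds the first sum by $\frac{14}{3}\sum_i\E|\xi_i|^3$. The last term is at most $2c\sum_{i\ne j}\sigma_{ij}$. Taking the supremum over $h$ gives \eqref{bound:one}. \bbox

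\bigskip

In $\mathbb{R}^p$ we use the solution of the Stein equation due to Barbour \cite{Bar90} and G\"otze \cite{Got91}; see Lemma 2.6 of \cite{CGS11}. For $h\in{\cal H}$, the function
\[
F({\bf x})=-\int_0^\infty\Big(\E h\big(e^{-u}{\bf x}+\sqrt{1-e^{-2u}}\,{\bf Z}\big)-\E h({\bf Z})\Big)du
\]
satisfies $\Delta F({\bf x})-{\bf x}\cdot\nabla F({\bf x})=h({\bf x})-\E h({\bf Z})$. For $k=1,2,3$, its partial derivatives of order $k$ are bounded by $\int_0^\infty e^{-ku}du=1/k$.

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:multi}:} Fix $h\in{\cal H}$ and put $f({\bf s})=F(\Sigma^{-1/2}{\bf s})$. By the chain rule,
\[
\sum_{j,l}\Sigma_{j,l}\,\partial_l\partial_jf({\bf s})-\sum_js_j\,\partial_jf({\bf s})=h(\Sigma^{-1/2}{\bf s})-\E h({\bf Z}).
\]
Each column of $\Sigma^{-1/2}$ has $\ell^1$ norm at most $b$, so $\partial_l\partial_jf$ is bounded by $b^2/2$ and is $(b^3/3)$-Lipschitz in each coordinate. Set
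\[
g_j({\bf s})=\partial_jf({\bf s})+\frac{b^2}{2}(s_1+\cdots+s_p),\qquad\mbox{so that}\qquad 0\le\partial_lg_j\le b^2.
\]
Since $\E[S_jS_l]=\Sigma_{j,l}$, the added linear terms cancel in expectation, and
\begin{align*}
\E h(\Sigma^{-1/2}{\bf S})-\E h({\bf Z})&=\sum_{j,l}\Sigma_{j,l}\,\E\,\partial_lg_j({\bf S})-\sum_j\E[S_jg_j({\bf S})]\\
&=\sum_{i,j}\Big(\Var(\xi_{i,j})\,\E\,\partial_jg_j({\bf S})-\E[\xi_{i,j}\,g_j({\bf S})]\Big)\\
&\qquad+\sum_{(i,j)\ne(k,l)}\Cov(\xi_{i,j},\xi_{k,l})\,\E\,\partial_lg_j({\bf S}).
\end{align*}
Apply Lemma \ref{lem} to the vector of all $mp$ variables, with $G=g_j({\bf S})$ and $L=b^3/3$. It bounds the $(i,j)$ term of the first sum by $\frac{7b^3}{9}\E|\xi_{i,j}|^3$. In the second sum the covariances are nonnegative and $\partial_lg_j\le b^2$. Taking the supremum over $h$ gives \eqref{bound:multi}. \bbox

\begin{remark}
In the proof of Lemma \ref{lem}, Minkowski's inequality can be replaced by
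\[
\E|2X'-X|^3\le\E\big[(2|X'|+|X|)(2X'-X)^2\big]=9\,\E|X|^3+6\,\E|X|\,\E X^2\le15\,\E|X|^3.
\]
The constants $14/3$ and $7/9$ in \eqref{bound:one} and \eqref{bound:multi} then become $8/3$ and $4/9$.
\end{remark}

\begin{remark}
Suppose instead that $\bsxi$ is negatively associated, meaning that nondecreasing functions of disjoint sets of coordinates have nonpositive covariance. As $G_t$ does not involve $\xi_i$, the inequality in \eqref{sign} is reversed, so the left side of \eqref{key} is at least $-\frac{7L}{3}\E|\xi_i|^3$. Bounding \eqref{split} from below, and replacing $h$ by $-h$, gives \eqref{bound:one} with $|\sigma_{ij}|$ in place of $\sigma_{ij}$. Thus the same proof also covers the one dimensional setting of \cite{Wir18}.
\end{remark}

\end{document}
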